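\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\nxt}{next}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Interview Selection for Stable Matching in Arbitrary Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In clearinghouses such as the medical residency match, a pair can be matched only after an interview, and each participant has time for just a few. Existing guarantees for a constant number of interviews concern special random markets.
\emph{How many interviews are needed when the market has no particular shape?}
We allow every doctor-hospital pair its own prior, and every hospital its own capacity. We assume only that different pairs are independent, and that with probability at least $p$ an interview disappoints neither party.

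We show that in every such market with $n$ doctors, one round of
$O\big(\frac1{\eps^2}+\frac{\ln(1/\eps)}{p\eps}\big)$
interviews per doctor and per seat, followed by Deferred Acceptance, yields a matching that is interim stable once an expected $\eps n$ doctors and seats are set aside. The strategy is distributed: each agent needs just one number, a reserve utility. We prove that this bound is optimal up to logarithmic factors, among all non-adaptive ways of selecting interviews. Thus for fixed $p$ the worst-case instability with $k$ interviews is $\widetilde\Theta(n/\sqrt k)$. When interviews carry a small cost, pre-interview scores are public and utilities are bounded, a variant of the strategy is an $\eps$-Nash equilibrium for all but $\eps n$ doctors. The reserves are obtained from a fixed point theorem; when interviews can only bring bad news, we compute them in polynomial time.
\end{abstract}

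\section{Introduction}

Suppose a doctor has time for a dozen interviews, while her specialty has hundreds of programs. She must book the interviews in advance, and she can match only where she has interviewed. Can a dozen be enough, or must the number grow with the market? And how should she choose them?

Cole and Jangir~\cite{CJ25} studied these questions in a market where every agent has a one-dimensional public rating, and all ratings and individual adjustments are uniform random draws. Each doctor interviews at $k$ hospitals whose ratings are close to her own, and the Deferred Acceptance algorithm (DA)~\cite{GS62} is then run. They obtain strong guarantees for all but a bottom fraction $\Theta(\sqrt{\ln k/k})$ of the agents. They raise several further cases: the bottommost agents, unequal capacities, other utility functions, and hospitals that may decline to interview.

Real markets also have regions, subspecialties, and uneven supply. There may be no single rating with which to align the two sides. So it is natural to ask whether a constant number of interviews suffices because of the special structure of the models studied so far. We show that it does not depend on this structure.

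We judge an outcome by \emph{interim stability}~\cite{ACRS25,AASY25}: no doctor and hospital should wish to leave their partners for each other, \emph{whether or not they met}. The \emph{instability} of an outcome is the number of doctors and seats that must be set aside for this to hold. Our results are as follows.
\begin{itemize}
\item In every market with independent priors, $k$ non-adaptive interviews per doctor and per seat achieve expected instability
$O\big(\frac1{\sqrt k}+\frac{\ln(2+pk)}{pk}\big)\cdot n$.
\item No non-adaptive selection improves on this by more than a polylogarithmic factor in the worst case. This holds even for a central planner who may choose any matching afterward.
\item With public scores, bounded utilities and a small cost per interview, low instability can be achieved together with an $\eps$-Nash equilibrium for all but $\eps n$ doctors.
\item If interviews can only lower an agent's assessment, the strategy can be computed in polynomial time.
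\end{itemize}
The strategy gives each agent a reserve utility. A pair interviews if each looks better to the other than the other's reserve. Afterward, each agent lists the partners that are still above its reserve. Roughly speaking, every reserve is raised until its owner has probability $\eps$ of remaining unmatched. This small, deliberate vacancy rate is what keeps the number of interviews bounded.

\subsection{Related Work}

The model of~\cite{CJ25} is due to Lee~\cite{Lee16}, with interview values added by Allman and Ashlagi~\cite{AA23}. Its analysis builds on Agarwal and Cole~\cite{AC23}. All of these markets are special cases of ours. Our guarantee is of a different kind from that of~\cite{CJ25}. It accounts for the whole market, but it does not give their exponentially small non-match probabilities for individual agents, and our $\eps$-Nash bound is quantitatively weaker than theirs.

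Ashlagi, Chen, Roghani and Saberi~\cite{ACRS25} achieve exact interim stability with $O(\log^2 n)$ adaptive interviews per agent when pre-interview values are common, and with $O(\log^3 n)$ non-adaptive interviews in tiered markets. Allman, Ashlagi, Saberi and Yu~\cite{AASY25} study \emph{almost} interim stability, in which a vanishing fraction of the agents may be excluded. They obtain it from $\omega(1)$ signals per agent in random markets with identically distributed scores, and extend their mechanism to tiers. Our parameter $p$ and our measure of instability follow their paper. Theorem~\ref{thm:upper} shows that $\omega(1)$ interviews give almost interim stability in every market.

Babaioff, Gil and Romm~\cite{BGR26} allow a separate prior for each pair, as we do. They show that about two adaptive interviews per agent give exact interim stability if agents are ex-ante indifferent, and ask whether linearly many interviews suffice in general. We obtain a linear bound, without adaptivity, for the approximate notion. We make no claim about the exact one.

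In the \emph{stochastic matching} problem, one queries a sparse subgraph so as to preserve the size of a maximum matching under random edge failures~\cite{BDH15,BDH20,ABGR25}. The idea of making the events ``$v$ is unmatched'' nearly independent is central there. Behnezhad~\cite{Beh26} recently achieved a $(1-\eps)$-approximation with degree $O(\log(1/\eps)/(\eps^4p))$. His key lemma replaces a distribution over matchings by one with the same vertex marginals and small total pairwise correlation. Our Lemma~\ref{lem:cov} is a bound of the same type, and we prove it with a covariance identity of Chatterjee~\cite{Cha08}. Those results do not yield stability: a matching of nearly maximum size can be very unstable, and an extra interview can make a stable outcome unstable.

Our reserves resemble the market-clearing cutoffs of Azevedo and Leshno~\cite{AL16}, and we compute them by a monotone adjustment in the style of Kelso and Crawford~\cite{KC82}. The lower bound uses the rotation pointers of stable matching theory~\cite{GI89}.

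\paragraph{Roadmap}
Section~\ref{sec:model} describes the model and the strategy, and Section~\ref{sec:results} states the theorems. Section~\ref{sec:analyses} proves the upper bound, the equilibrium result, and the main lower bound. Section~\ref{sec:ext} gives some consequences and open problems, and Section~\ref{sec:conc} concludes. The appendix contains the remaining proofs.

\section{Model}\label{sec:model}

\subsection{The Market}

There are $n$ doctors and finitely many hospitals. Hospital $h$ has $\kappa_h\ge1$ seats, and we set $\kappa_d=1$ for each doctor $d$. For every pair $e=\{d,h\}$, each member $v$ of $e$ has a \emph{score} $V_e^v$ and a \emph{utility} $X_e^v$. It knows its score before the interviews, and learns its utility only if $e$ interviews. An unmatched doctor and an empty seat have utility $0$. We make two assumptions.
\begin{itemize}
\item[(A1)] The vectors $(V_e^d,V_e^h,X_e^d,X_e^h)$ are independent across pairs $e$.
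\item[(A2)] For every $e$, \ $\prob\big(X_e^d\ge V_e^d\text{ and }X_e^h\ge V_e^h\mid V_e^d,V_e^h\big)\ge p$.
\end{itemize}
Otherwise the distribution of each vector, its \emph{prior}, is arbitrary. Public information such as ratings or locations is part of the priors. We say the scores are \emph{public} if they are deterministic. Typically a score is an expected utility. With this choice, the residency model of~\cite{CJ25}, conditioned on the ratings, has $p=1/4$.

\subsection{Interim Stability}

An \emph{outcome} consists of a set of interviews and a matching. The matching uses only interviewed pairs, respects the capacities, and gives no one negative utility. The \emph{interim value} of $v$ for $e$ is $X_e^v$ if $e$ interviewed, and $V_e^v$ otherwise.

\begin{definition}[Blocking pair]
A doctor $d$ and a seat of a hospital $h$, to which $d$ is not matched, \emph{block} if $d$'s interim value for $h$ exceeds her utility, and $h$'s interim value for $d$ exceeds the utility of that seat.
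\end{definition}

\begin{definition}[Instability]
The \emph{instability} of an outcome is the smallest size of a set of doctors and seats that meets every blocking pair.
\end{definition}

Removing such a set, along with its partners, leaves an interim stable outcome. A selection of interviews is \emph{non-adaptive} if it depends only on the priors, the scores, and independent random bits.

\subsection{The Reserve Strategy}

The strategy is specified by an integer limit $k$ and a \emph{reserve} $c_v\ge0$ for each agent $v$. Ties are broken by independent random labels, as described in Appendix~\ref{app:ties}.
\begin{enumerate}
\item Doctor $d$ requests $e=\{d,h\}$ if $V_e^d>c_d$, and $h$ grants the request if $V_e^h>c_h$. We call the granted pairs \emph{promising}.
\item An agent $v$ with more than $k\kappa_v$ promising pairs cancels all of them. The remaining promising pairs interview.
\item Each agent $v$ lists the interviewed pairs with $X_e^v>c_v$, in order of utility.
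\item A stable matching for these lists is computed, for example by DA.
\end{enumerate}
The reserves depend on the priors but not on the realized scores.

\section{Results}\label{sec:results}

Our main result is that the number of interviews needed does not depend on the size or the shape of the market.

\begin{theorem}\label{thm:upper}
For every $0<\eps\le\frac12$ and $0<p\le 1$ there is an integer
\[
k=O\Big(\frac1{\eps^2}+\frac{\ln(1/\eps)}{p\eps}\Big)
\]
with the following property. Every market has reserves for which the reserve strategy with limit $k$ has expected instability at most $\eps n$, whichever stable matching is used in Step~4.
\end{theorem}

Equivalently, limit $k$ gives expected instability $O\big(\frac1{\sqrt k}+\frac{\ln(2+pk)}{pk}\big)\cdot n$. Both terms are needed.

\begin{theorem}\label{thm:lower}
For every $k\ge2$ and $0<p\le\frac12$ there are arbitrarily large markets, with unit capacities and with public scores equal to the expected utilities, for which the following holds. Every non-adaptive selection of at most $k$ interviews per agent, followed by any matching of interviewed pairs, has expected instability
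\[
\Omega\Big(\min\Big\{1,\ \frac1{\sqrt k\,\ln^3k}+\frac1{pk}\Big\}\Big)\cdot n .
\]
\end{theorem}

Next we consider strategic doctors. As in~\cite{CJ25}, hospitals are non-strategic and grant every request. Hospital $h$ lists the interviewed doctors whose utility exceeds $c_h$, and the doctor-proposing DA is run. A doctor may interview wherever she likes, at cost $\gamma$ per interview, and may submit any list of interviewed hospitals.

\begin{theorem}\label{thm:nash}
Suppose that the scores are public, and that the utilities are at most $1$ and have no positive atoms. For every $0<\eps\le\frac12$ there is a $\gamma_0$ with $1/\gamma_0=O\big(\frac1{\eps^4}+\frac{\ln(1/\eps)}{p\eps^2}\big)$ such that, for each $0<\gamma\le\gamma_0$, there are hospital reserves and randomized doctor strategies with these properties.
\begin{enumerate}
\item The expected instability is at most $\eps n$.
\item All but $\eps n$ doctors can gain at most $\eps$ in expectation by deviating.
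\item Each doctor attends at most $2/\gamma$ interviews in expectation.
\end{enumerate}
\end{theorem}

Finally, call a market a \emph{screening market} if $X_e^v\le V_e^v$ always holds. Section~\ref{sec:ext} explains how markets with bounded interview noise reduce to this case.

\begin{theorem}\label{thm:alg}
In a screening market whose priors are finite tables of rational numbers, reserves satisfying Theorem~\ref{thm:upper} can be computed, with probability at least $1-\eps$, in time polynomial in the input length, the number of seats, and $1/\eps$.
\end{theorem}

\section{The Analyses}\label{sec:analyses}

\subsection{Overview}

If both members of a pair obtain at least their reserves, the pair does not block. So we need reserves that most agents attain, and that leave few pairs promising.

We raise each reserve until its owner is vacant with probability $\eps$. Suppose that vacancies were independent. An agent with far more than $\ln(1/\eps)/(p\eps)$ promising pairs would then almost always have an acceptable vacant partner, and so could not itself be vacant with probability $\eps$. Hence no agent would have that many promising pairs.

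Vacancies are not independent, and a single interview can change everyone's partner. However, it can change only two \emph{vacancies}. This implies that the sum of all covariances among the vacancies is $O(n)$. A pair that defeats the argument above uses up about $\eps^2$ of this sum, so there are only $O(n/\eps^2)$ such pairs. This is the source of the $1/\eps^2$ term.

\subsection{Vacancies in Stable Matchings}

The first lemma collects standard consequences of the alternating path argument (see~\cite{RS90}). An agent's \emph{vacancy} is its capacity minus its number of partners.

\begin{lemma}\label{lem:vac}
Fix strict preferences and a set $F$ of mutually listed pairs. All stable matchings of $F$ have the same vector $Z(F)$ of vacancies. In addition:
\begin{enumerate}
\item[(a)] No pair in $F$ joins two agents with positive vacancies.
\item[(b)] Deleting one pair changes $Z$ by at most $2$ in $\ell_1$ norm.
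\item[(c)] Deleting all pairs of an agent $v$ changes $Z$ by at most $2\kappa_v$ in $\ell_1$ norm.
\item[(d)] If $v$ deletes the last pair on its list, then no vacancy on the other side decreases, and no other vacancy on $v$'s side increases.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is immediate from stability. For the rest, split each hospital into seats, which each doctor ranks consecutively in a fixed order. Stable matchings correspond to stable matchings of the resulting one-to-one market~\cite{RS90}. Let $M$ be stable for $F$, and let $M'$ be stable for $F$ or for $F-e$. The vertices matched in just one of $M$ and $M'$ are the ends of the path components of $M\triangle M'$.

Suppose such a path does not use $e$, or that $M'$ is stable for $F$. One end of the path prefers its edge, say in $M$, to being unmatched. This edge does not block $M'$, so the next vertex has an edge in $M'$ that it prefers. That edge does not block $M$, so the next vertex has an edge in $M$ that it prefers, and so on. The path never ends, a contradiction.

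Hence $Z(F)$ is well defined. Also, $M$ uses $e$ at most once, so there is at most one path. This proves (b), and shows that deleting a pair outside $M$ leaves $Z$ unchanged.

For (c), delete the pairs of $v$ one at a time, choosing a pair outside the current stable matching whenever possible. Only the last $\kappa_v$ deletions can change $Z$.

For (d), suppose there is a path, and consider the end of $e$ that belongs to $v$. If it were matched in $M'$, it would prefer that edge to $e$, and the same argument would continue the path forever. So the path starts there. By parity, its other end either is on the other side and loses its partner, or is on $v$'s side and gains one.
\end{proof}

We now fix notation. By Appendix~\ref{app:ties}, we may assume that all scores and utilities are less than $1$ and have no positive atoms. Fix reserves $c$ in $[0,1]$. Let $y_e$ be the probability that $e$ is promising, and let $\Delta_v=\sum_{e\ni v}y_e$.

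For use in Theorem~\ref{thm:nash}, we allow each doctor $d$ a random set $S_d$ of \emph{extra} interviews. These sets are independent of each other and of all scores and utilities. In Theorems~\ref{thm:upper} and~\ref{thm:alg} they are empty.

For now we ignore the cancellations in Step~2. Let $F$ be the set of promising or extra pairs whose two utilities both exceed the respective reserves. Write
\[
Z=Z(F),\qquad z_v=Z_v/\kappa_v,\qquad q_v=\E[z_v].
\]

\begin{lemma}\label{lem:cov}
$\sum_{u,v}|\Cov(Z_u,Z_v)|\le 8n$, where $u$ and $v$ range over all agents.
\end{lemma}
\begin{proof}
Let $\omega_i$ consist of the $i$th doctor's extra set and the scores and utilities of her pairs. The $\omega_i$ are independent, and $Z$ is a function of $\omega=(\omega_1,\dots,\omega_n)$. Changing one coordinate amounts to deleting a doctor's pairs and inserting new ones. By Lemma~\ref{lem:vac}(c), this changes $Z$ by at most $4$ in $\ell_1$ norm.

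Let $\omega'$ be an independent copy of $\omega$. Obtain $\omega^{(i)}$ from $\omega$ by taking coordinate $i$ from $\omega'$, and obtain $\omega^{[i]}$ by taking the first $i$ coordinates from $\omega'$. Then
\begin{align*}
\Cov(Z_u,Z_v)&=\sum_{i=1}^n\E\Big[Z_u(\omega)\big(Z_v(\omega^{[i-1]})-Z_v(\omega^{[i]})\big)\Big]\\
&=\frac12\sum_{i=1}^n\E\Big[\big(Z_u(\omega)-Z_u(\omega^{(i)})\big)\big(Z_v(\omega^{[i-1]})-Z_v(\omega^{[i]})\big)\Big].
\end{align*}
The first line is a telescoping sum. The second follows by exchanging $\omega_i$ and $\omega'_i$, which turns $\omega$ into $\omega^{(i)}$ and swaps $\omega^{[i-1]}$ with $\omega^{[i]}$. Taking absolute values and summing over $u$ and $v$ gives at most $\frac12\cdot n\cdot4\cdot4$.
\end{proof}

\subsection{Balanced Reserves}

From here on, let $\eps\le\frac18$, let $L=18\ln(1/\eps)/p$, and let $K$ be an integer with
\begin{equation}\label{eq:K}
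K\ge\max\{2L/\eps,\ 16/\eps^2\}.
\end{equation}
Call an agent $v$ \emph{busy} if $\Delta_v\ge K\kappa_v$.

\begin{definition}
The reserves are \emph{balanced} if every agent $v$ satisfies:
\begin{itemize}
\item[(B1)] $q_v\ge\eps$ and $\Delta_v\le2K\kappa_v$;
\item[(B2)] if $c_v>0$, then $q_v\le4\eps$ or $v$ is busy.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:exist}
Balanced reserves exist.
\end{lemma}
\begin{proof}
As there are no positive atoms, $q_v$ and $\Delta_v$ are continuous in $c$. Put $G_v=\max\{\eps-q_v,\ \Delta_v/\kappa_v-K\}$. By Brouwer's theorem, the map
\begin{equation}\label{eq:map}
c_v\ \longmapsto\ \min\big\{1,\max\{0,\ c_v+G_v\}\big\}
\end{equation}
has a fixed point. If $c_v=1$, then $q_v=1$ and $\Delta_v=0$, so $G_v<0$ and $c_v$ is not fixed. Thus at a fixed point $G_v\le0$, with equality if $c_v>0$. This gives (B1) and (B2).
\end{proof}

Condition (B2) allows busy agents to be vacant often. The next lemma, which is the heart of the argument, shows that this costs little in total.

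\begin{lemma}\label{lem:busy}
If $q_v\ge\eps$ for every agent $v$, then $\sum_{v\text{ busy}}q_v\Delta_v\le16n/\eps$.
\end{lemma}
\begin{proof}
Fix an agent $v$. Sums over $u$ range over the other side of the market. We first show that
\begin{equation}\label{eq:both}
\sum_u y_{uv}\,\E[z_uz_v]\le L\kappa_vq_v .
\end{equation}

Let $Z'$ be the vacancy vector after all of $v$'s pairs are deleted from $F$. It is independent of the scores and utilities of these pairs. By Lemma~\ref{lem:vac}(c), $Z$ and $Z'$ differ in at most $2\kappa_v$ coordinates. So, setting $a=\sum_{u:Z'_u>0}y_{uv}$, we have
\begin{equation}\label{eq:a}
\sum_u y_{uv}z_u\le a+2\kappa_v .
\end{equation}

Call a pair \emph{good} if it is promising and both utilities are at least the corresponding scores. Good pairs belong to $F$, and by (A2) a pair $e$ is good with probability at least $py_e$. Let $Y$ be the number of good pairs $\{u,v\}$ with $Z'_u>0$. Given $Z'$, it is a sum of independent indicators, with mean at least $pa$.

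If $Z_v>0$, then by Lemma~\ref{lem:vac}(a) every $u$ counted by $Y$ has $Z_u=0\ne Z'_u$. Hence $Y\le2\kappa_v$. Let $a_0=8\kappa_v\ln(1/\eps)/p$. When $a>a_0$, the mean of $Y$ is at least $4\kappa_v$, and a Chernoff bound gives
\[
\prob(Z_v>0\mid Z')\le\prob(Y\le2\kappa_v\mid Z')\le e^{-pa/8}.
\]
The function $ae^{-pa/8}$ is decreasing for $a\ge a_0$. Therefore
\[
\E[z_va]\le a_0q_v+a_0e^{-pa_0/8}\le a_0(q_v+\eps)\le2a_0q_v .
\]
With \eqref{eq:a}, this bounds the left side of \eqref{eq:both} by $(2a_0+2\kappa_v)q_v\le L\kappa_vq_v$, as claimed.

On the other hand, $\sum_uy_{uv}q_uq_v\ge\eps\Delta_vq_v$. If $v$ is busy, then $L\kappa_v\le\eps\Delta_v/2$ by \eqref{eq:K}. Subtracting \eqref{eq:both} gives
\[
\tfrac12\eps\Delta_vq_v\le-\sum_uy_{uv}\Cov(z_u,z_v)\le\sum_u|\Cov(Z_u,Z_v)| .
\]
Now sum over the busy agents and apply Lemma~\ref{lem:cov}.
\end{proof}

\begin{claim}\label{clm:vacant}
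For balanced reserves, $\E\big[\sum_{v:c_v>0}Z_v\big]\le17\eps n$.
\end{claim}
\begin{proof}
By Lemma~\ref{lem:busy}, the busy agents contribute $\sum_{v\text{ busy}}\kappa_vq_v\le16n/(\eps K)\le\eps n$. Any other agent with $c_v>0$ has $q_v\le4\eps\le\frac12$, and so $\kappa_vq_v\le8\eps\cdot\kappa_v(1-q_v)$. The sum of $\kappa_v(1-q_v)$ over all agents is twice the expected size of the matching, which is at most $2n$. So these agents contribute at most $16\eps n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

Take the smallest $K$ satisfying \eqref{eq:K}, any balanced reserves, and $k=4K$.

\begin{claim}\label{clm:cover}
Let $C$ consist of the unmatched doctors with positive reserves, the empty seats of hospitals with positive reserves, and the doctor in each cancelled pair. Then $C$ meets every blocking pair.
\end{claim}
\begin{proof}
Every doctor or seat outside $C$ has utility at least the corresponding reserve. So if two of them block, both interim values exceed the reserves. If the pair interviewed, then it is mutually listed, contradicting the stability of the matching for the lists. If it did not interview, then it is promising, so it was cancelled, and its doctor is in $C$.
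\end{proof}

It remains to count cancellations. By (B1), the expected number of promising pairs is at most $2Kn$. A promising pair is cancelled by its member $v$ only if $v$ has at least $4K\kappa_v$ other promising pairs. By (A1), (B1) and a Chernoff bound, this has conditional probability at most $e^{-2K/3}$. So the expected number of cancelled pairs is at most $4Kne^{-2K/3}\le\eps n/3$.

Each cancelled pair adds at most one doctor to $C$, and by Lemma~\ref{lem:vac}(b) it changes $Z$ by at most $2$. With Claim~\ref{clm:vacant}, this gives $\E|C|\le18\eps n$. Replacing $\eps$ by $\eps/18$ proves the theorem. \qed

\subsection{The $\eps$-Nash Equilibrium}

We prove Theorem~\ref{thm:nash}. Take the smallest $K$ satisfying both \eqref{eq:K} and $K\ge16/\eps^3$, and let $\gamma_0=\eps/K$.

Doctor $d$ uses the following strategy. She draws a set $S_d$ from a distribution $\sigma_d$, and interviews at $S_d$ and at all her promising pairs. Nothing is cancelled. She then lists the hospitals whose utility exceeds $c_d$. Since the utilities have no positive atoms, the tie-breaking labels affect only which pairs are promising, so she can draw them herself. Payoffs are measured in the original utilities.

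We use the fact that the doctor-proposing DA is strategyproof for doctors: whatever the other lists, no list gives a doctor a hospital that she prefers to the one given by her true list~\cite{DF81,RS90}. Define $d$'s \emph{menu} to be the set of hospitals $h$ that she would obtain by interviewing at $h$ and listing it alone. By strategyproofness, any list gives her its first entry that lies in the menu. So her best expected payoff from interviewing at a set $S$ is
\[
\pi_d(S)=\E\Big[\max\big(\{0\}\cup\{X^d_{dh}:h\in S,\ h\text{ in the menu}\}\big)\Big]-\gamma|S| .
\]
This quantity is continuous in $(\sigma,c)$, and does not depend on $\sigma_d$ or $c_d$.

Apply Kakutani's theorem to the correspondence that updates $c$ by \eqref{eq:map}, and replaces each $\sigma_d$ by any distribution on the maximizers of $\pi_d$. At a fixed point the reserves are balanced, as in Lemma~\ref{lem:exist}, and every $S_d$ maximizes $\pi_d$.

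Claims~\ref{clm:vacant} and~\ref{clm:cover} bound the expected instability by $17\eps n$. Since $\pi_d(S_d)\ge\pi_d(\emptyset)=0$, we have $|S_d|\le1/\gamma$. So $d$ attends at most $1/\gamma+2K\le2/\gamma$ interviews in expectation.

No deviation earns more than $\max_S\pi_d(S)$, and $d$'s strategy falls short of this for only two reasons. First, she pays for her promising pairs, at an expected cost of at most $2K\gamma\le2\eps$. Second, she truncates her list. This costs nothing if $c_d=0$, and otherwise matters only when she ends up unmatched, so it costs at most $q_d$. By (B2), a doctor who is not busy can therefore gain at most $6\eps$.

Finally, each busy doctor has $q_d\Delta_d\ge\eps K$. By Lemma~\ref{lem:busy}, there are at most $16n/(\eps^2K)\le\eps n$ of them. Rescaling $\eps$ completes the proof. \qed

\subsection{The Lower Bound}

We construct a market with $p=\frac12$ that forces expected instability $\Omega(n/(\sqrt k\ln^3k))$. Appendix~\ref{app:pk} gives a simpler market for the $1/(pk)$ term. Taking the worse of the two markets, and then disjoint copies of it, proves Theorem~\ref{thm:lower}.

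The construction produces $\Theta(\ln k)$ random bits and combines them into a number with $\Theta(k)$ equally likely values. This number determines the partners of $\Theta(k)$ agents, so the interviews usually miss most of the required pairs. Any other matching has to break $\Omega(\sqrt k)$ disjoint chains of preferences.

Let $s$ be the smallest power of two with $s\ge16$ and $s^2\ge64k$. Define $T$, $r$ and $N$ by
\[
T=s^2=2^{r+2},\qquad N=64r^2s^2+1 .
\]
Pairs that we do not mention have all scores and utilities equal to $0$. Apart from the \emph{tests} defined below, the pairs we mention are deterministic, with score equal to utility. Each agent's values for them are distinct positive numbers that realize the stated order.

\paragraph{The layers}
There are $r$ layers. Layer $j$ has a doctor position $(j,i)$ and a hospital position $(j,i)$ for each $i\in\mathbb Z_T$. A position is a \emph{port} if $s$ divides $i$. Each port holds two \emph{twins}, of types $0$ and $1$, and every other position holds one agent. A pair with a position means a pair with each agent there.

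Each pair below has a doctor index and a hospital index. Doctors prefer smaller indices and hospitals prefer larger ones. Ties between twins are broken arbitrarily.
\begin{itemize}
\item \emph{Level pairs.} For $0\le y<T$, doctor position $(j,i)$ is paired with hospital position $(j,i+y)$. Both indices are $y$, the \emph{level} of the pair.
\item \emph{Cross pairs.} Let $j\ge2$ and $2^{j-1}\le y<2^j$. The type-$\beta$ doctor at port $(j,i)$ is paired with hospital position $(j-1,i+y)$, with doctor index $2y+\beta+\frac13$ and hospital index $y+\frac13$. The type-$\beta$ hospital at port $(j,i)$ is paired with doctor position $(j-1,i-y)$, with hospital index $2y+\beta-\frac13$ and doctor index $y-\frac13$.
\item \emph{Exits.} Each type-$\beta$ twin in layer $1$ has a private partner, its \emph{exit}, who has no other pair. The twin's index for it is $2+\beta+\frac13$ if the twin is a doctor, and $2+\beta-\frac13$ if it is a hospital.
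\end{itemize}

\paragraph{The bits}
For each layer $j$ we add $N$ disjoint pairs of new agents, called \emph{tests}. A test has scores $(W,W)$, where $W$ exceeds all the deterministic values. With probability $\frac12$ it succeeds and has utilities $(2W,2W)$. Otherwise it fails and has utilities $(0,0)$.

Layer $j$ also has a queue of $N$ hospitals and a queue of $N$ doctors. Each of its test agents is paired with every member of the queue on the opposite side, and ranks them in queue order. The queue members rank these test agents in a common order, ahead of all their other pairs.

In each queue, consider the $2s$ \emph{middle places}, namely the places $\ell$ with $|\ell-N/2|<s$. Half of them hold the $s$ type-$0$ twins of layer $j$ on that side. The other half hold new agents called \emph{switches}. Each switch is also paired with its own type-$1$ twin of layer $j$ on the opposite side, and the twin ranks this pair first. The remaining places hold new agents with no further pairs. In all, there are $n=O(rN)=O(r^3s^2)$ doctors.

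Let $f_j$ be the number of failed tests for layer $j$. Set $b_j=1$ if $f_j>N/2+s$, and $b_j=0$ if $f_j<N/2-s$. The realization is \emph{clean} if every $b_j$ is defined. Each value of $f_j$ has probability at most $1/\sqrt N$, so the realization is clean with probability at least $1-2sr/\sqrt N\ge\frac34$.

Given that it is clean, the $b_j$ are independent and uniform, by symmetry. Put $x_0=1$ and $x_j=2x_{j-1}+b_j$. Then $2^j\le x_j<2^{j+1}$, and $x_r$ is uniform on the $T/4$ integers in $[T/4,T/2)$.

For a clean realization, define a matching $M^*$ as follows. Successful tests are matched. On each side, the agents of the $f_j$ failed tests are matched, in order, to the first $f_j$ members of the opposite queue. If $b_j=1$, this uses all the type-$0$ twins and switches of layer $j$. If $b_j=0$, it uses none of them, and we match each switch to its twin. Either way, each position of layer $j$ is left with one agent, which we call \emph{active}; at the ports it is the twin of type $b_j$. We match the active agents of layer $j$ at level $x_j$.

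\begin{claim}
$M^*$ is stable with respect to the realized utilities.
\end{claim}
\begin{proof}
No pair involving a test agent blocks, since the queues are matched in order. A switch that is not matched to its twin prefers its test agent. An inactive twin prefers its partner to all its level pairs, cross pairs and exits. So it remains to consider active agents.

A level pair with $y\ne x_j$ is worse than $M^*$ for one of its members. An active twin in layer $1$ prefers its partner to its exit. The active doctor at a port of layer $j\ge2$ prefers her cross pair with parameter $y$ only if $2y+b_j+\frac13<x_j$, that is, only if $y<x_{j-1}$. The hospital in that pair prefers it only if $y\ge x_{j-1}$. The cross pairs of port hospitals are symmetric.
\end{proof}

Now take any outcome. Let $M$ be its matching, with pairs of utility $0$ dropped, and let $C$ meet all its blocking pairs. Every pair that blocks $M$ under the realized utilities also blocks under the interim values. Indeed, the two differ only for tests, and the members of a successful test rank each other first either way. So we may work with the realized utilities.

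The non-port positions on each side of layer $r$ form $s$ \emph{arcs} of $s-1$ consecutive positions.

\begin{claim}\label{clm:chains}
Suppose the realization is clean, and that on one side of layer $r$ there are $t$ arcs that each contain an agent who prefers $M^*$ to $M$. Then $|C|\ge t/3$.
\end{claim}
\begin{proof}
We treat doctors; hospitals are symmetric. Let $A$ be the set of all doctors who strictly prefer $M^*$, and let $B$ be the set of all hospitals that strictly prefer $M$.

Since $M^*$ is stable, $M(h)\in A$ for every $h\in B$. Also, if $d\in A$ and neither $d$ nor $M^*(d)$ is in $C$, then $M^*(d)\in B$, for otherwise this pair would block $M$. Thus $|B|\le|A|\le|B|+|C|$. It follows that at most $|C|$ doctors in $A$ have no $M$-partner in $B$, and at most $|C|$ hospitals in $B$ have no $M^*$-partner in $A$. Call these agents, together with those in $C$, \emph{exceptional}. There are at most $3|C|$ of them.

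Let $\nxt(d)$ be $d$'s favorite among the acceptable hospitals that she ranks below $M^*(d)$ and that prefer her to their situation in $M^*$. Suppose that $d\in A$, and that neither $d$ nor $h=\nxt(d)$ is exceptional. We show that $h$ has an $M^*$-partner in $A$.

Since $M(d)\in B$, the hospital $M(d)$ is a candidate for $\nxt(d)$. So either $h=M(d)$, or $d$ prefers $h$ to $M(d)$. In the latter case $h$ prefers $M(h)$ to $d$, because the pair does not block $M$. In both cases $h\in B$. As $h$ is not exceptional, it has an $M^*$-partner in $A$.

Now follow the chain $d\to\nxt(d)\to M^*(\nxt(d))\to\cdots$. An inactive twin is never $\nxt(d)$ for an active doctor $d$, so the indices give the following steps.
\begin{itemize}
\item For a non-port doctor at $(r,i)$, $\nxt(d)$ is her active hospital at level $x_r+1$. Its partner is the active doctor at $(r,i+1)$.
\item For the active doctor at a port $(j,i)$ with $j\ge2$, $\nxt(d)$ is the active hospital in her cross pair with $y=x_{j-1}$. Its partner is the active doctor at port $(j-1,i)$.
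\item For an active port doctor in layer $1$, $\nxt(d)$ is her exit, which is unmatched in $M^*$.
\end{itemize}
So a chain runs along its arc to the next port, descends through the layers, and ends at an exit. Chains from different arcs are disjoint. An exit has no $M^*$-partner, so each chain that starts in $A$ contains an exceptional agent. Hence $t\le3|C|$.
\end{proof}

To finish, fix the interviews, which are independent of the utilities, and condition on a clean realization. Consider the $T-s$ non-port doctors of layer $r$. Each has at most $k$ interviews, while her $M^*$-partner takes $T/4$ equally likely values. So the expected number who interviewed their $M^*$-partner is at most $4k\le T/16$. With probability at least $\frac34$, this number is at most $T/4$. In that case, at least $T/2$ of these doctors do not have their $M^*$-partner in $M$.

Each such doctor either prefers $M^*$ or prefers $M$. In the second case, her $M$-partner is a hospital of layer $r$, and it prefers $M^*$ because $M^*$ is stable. So on one side of layer $r$, at least $T/4$ agents prefer $M^*$. At most $2s\le T/8$ of them are at ports, and the rest occupy at least $s/8$ arcs. By Claim~\ref{clm:chains}, $|C|\ge s/24$.

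The expected instability is therefore at least
\[
\frac34\cdot\frac34\cdot\frac s{24}=\Omega\Big(\frac n{r^3s}\Big)=\Omega\Big(\frac n{\sqrt k\,\ln^3k}\Big).\tag*{\qed}
\]

\section{Extensions/Open Problems}\label{sec:ext}

\paragraph{Match Rates}
Suppose all scores and utilities are positive, and there are at least $n$ seats. Then every unmatched doctor blocks with every empty seat, so the number of unmatched doctors is at most the instability. For fixed $p$, Theorem~\ref{thm:upper} thus matches all but an expected $O(1/\sqrt k)$ fraction of the doctors. In the model of~\cite{CJ25} this count includes the bottommost doctors, and it holds for any ratings and any capacities.

\paragraph{Stability under Full Information}
Scores need not be expectations. Suppose the true utilities $Y$ satisfy (A1) and (A2), and also $Y\le V+\delta$. Run the strategy with $X=\min\{Y,V\}$, which defines a screening market. If both members of a pair would gain more than $\delta$ in true utility, then the pair blocks in the screening market, since $V\ge X\ge Y-\delta$ and $X\le Y$. So outside an expected $\eps n$ doctors and seats, no pair could both gain more than $\delta$ \emph{even if all utilities were revealed}. For the uniform interview values of~\cite{CJ25}, take each score to be the pre-interview utility plus $1-\delta$, which gives $p=\delta^2$.

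\paragraph{Computing the Reserves in General}
Outside screening markets, Theorem~\ref{thm:upper} is an existence result, as is Theorem~\ref{thm:nash}. The difficulty is that a pair with a low score may have a high utility. Raising a reserve then does more than truncate a list, and Lemma~\ref{lem:vac}(d) no longer applies. We do not know whether suitable reserves can always be found in polynomial time.

\paragraph{Requests and Hospital Incentives}
Theorem~\ref{thm:upper} bounds interviews. With private scores, it does not bound the number of declined requests. Also, Theorem~\ref{thm:nash} treats hospitals as non-strategic. It would be interesting to remove either limitation, and to close the logarithmic gap between Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\section{Conclusion}\label{sec:conc}

A constant number of interviews per agent, all booked in advance, brings any market with independent priors close to interim stability. For fixed $p$, the best guarantee with $k$ interviews is an unstable fraction of $\widetilde\Theta(1/\sqrt k)$, and one reserve utility per agent attains it. The analysis never has to predict who is matched to whom. It needs only that the vacancies of a stable matching change little when one interview changes.

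\appendix
\section{The Appendix}

\subsection{Breaking Ties}\label{app:ties}

Each member $v$ of each pair $e$ draws an independent uniform label $U_e^v\in(0,1)$. Let $a_1,a_2,\dots$ be the positive atoms of all the scores and utilities. Replace each positive value $x\in\{V_e^v,X_e^v\}$ by $\phi/(1+\phi)$, where
\[
\phi=x+\sum_{i:a_i<x}2^{-i}+U_e^v\sum_{i:a_i=x}2^{-i}.
\]
The new values are less than $1$ and have no positive atoms, so the lists are strict with probability $1$. Strict inequalities between values, and comparisons with $0$, are preserved. Hence every blocking pair for the original values also blocks for the new ones. Since $V_e^v$ and $X_e^v$ share a label, (A1), (A2) and the screening property are preserved too. In the original scale, a reserve is a threshold together with a cutoff for the labels of values equal to it.

\subsection{Proof of Theorem~\ref{thm:alg}}

It suffices to compute balanced reserves. For each agent $v$, choose a grid of reserves from $0$ to $1$ so that the expected number of $v$'s scores and utilities between consecutive grid points is at most $\eps/4$. A grid of polynomial size suffices. Moving $c_v$ by one step changes each of $q_v$ and $\Delta_v$ by at most $\eps/4$.

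Start with every doctor at reserve $1$ and every hospital at reserve $0$. Before each move, compute the $\Delta_v$ exactly, and compute estimates $\hat q_v$ of the $q_v$ by running DA on sampled markets. Polynomially many samples make all the estimates accurate to within $\eps/4$, with probability at least $1-\eps$ overall. Make either of the following moves for as long as possible.
\begin{itemize}
\item A doctor with $c_d>0$, $\hat q_d>3\eps$ and $\Delta_d<K$ lowers her reserve by one step.
\item A hospital with $\hat q_h<2\eps$ or $\Delta_h>2K\kappa_h$ raises its reserve by one step.
\end{itemize}
A hospital at reserve $1$ has $q_h=1$ and $\Delta_h=0$, so it does not move. Each reserve moves in one direction, so there are polynomially many moves.

In a screening market, $e\in F$ exactly when both its utilities exceed the reserves. Thus a move either extends a doctor's list at the bottom or truncates a hospital's list. By Lemma~\ref{lem:vac}(d), for each doctor other than the mover, $q_d$ does not decrease; clearly, $\Delta_d$ does not increase. For each hospital other than the mover, $q_h$ does not increase and $\Delta_h$ does not decrease.

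Initially, and just after each of her own moves, a doctor has $q_d\ge\eps$ and $\Delta_d\le2K$. So doctors always satisfy (B1). Just after each of its own moves, a hospital has $q_h\le4\eps$ or $\Delta_h\ge K\kappa_h$. So hospitals always satisfy (B2). When no move is possible, the doctors also satisfy (B2) and the hospitals also satisfy (B1). \qed

\subsection{The $1/(pk)$ Term in Theorem~\ref{thm:lower}}\label{app:pk}

Let $\eta=1/(4\max\{1,pk\})$. There are $m$ \emph{core} doctors and $m$ core hospitals, and each core agent has a private partner, so $n=2m$. A pair of core agents has utilities $(1/p,1/p)$ with probability $p$, and $(0,0)$ otherwise. A private pair has utilities $(4/p,4/p)$ with probability $1-\eta$, and $(0,0)$ otherwise. All other utilities are $0$, and scores equal expected utilities.

Call a core agent \emph{free} if its private pair has utility $0$. Let $f$ be the smaller of the numbers of free doctors and free hospitals, so that $\E f\ge\eta m-O(\sqrt m)$. Let $g$ be the number of interviewed pairs of free agents that have positive utility. As the selection is non-adaptive, $\E g\le mk\cdot p\eta^2\le\eta m/4$.

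Take any outcome, and let $R$ be the number of non-free core agents that are matched to core agents. Each of them blocks with its private partner, which gives $R$ disjoint blocking pairs.

On each side, at least $f-g-R$ free agents have utility $0$. Any two of them on opposite sides block unless they interviewed. Since each agent has at most $k$ interviews, greedy selection finds at least $f-g-R-k$ disjoint blocking pairs among them. So the instability is at least $f-g-k$. For large $m$, its expectation is at least $\eta m/2=\Omega(\min\{1,1/(pk)\})\cdot n$. \qed

\end{document}
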